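\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{teor}{Theorem}[section]
\newtheorem{lem}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\theoremstyle{definition}
\newtheorem{deft}[teor]{Definition}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\hyp}{\mathbb{H}^3}
\newcommand{\sph}{\mathbb{P}^1(\mathbb{C})}
\newcommand{\scrF}{\mathscr{F}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\prob}{\mathcal{M}^1(\mathscr{F})}
\newcommand{\Hb}{\textup{H}^3_b}
\DeclareMathOperator{\psl}{PSL}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[Rigidity of the Borel invariant]{A short proof of the rigidity of the Borel invariant for measurable cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

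\begin{abstract}
Savini proved a sharp bound for the Borel invariant of a measurable cocycle of a hyperbolic $3$-manifold group, and showed that the cocycles attaining it come from the irreducible representation. We give a short and elementary proof. It assumes none of the extremal properties of the Borel cocycle found by Bucher, Burger and Iozzi, and it needs no computation of continuous or bounded cohomology.
\end{abstract}

\maketitle

\section{Introduction}

By Mostow's theorem \cite{Mos68}, a closed hyperbolic manifold of dimension at least three is determined by its fundamental group. Gromov and Thurston \cite[Chapter 6]{Thu} traced this back to an extremal property: regular ideal simplices have the largest volume, so a boundary map which loses no volume has to preserve them. Bucher, Burger and Iozzi \cite{BBI13} recast the argument in bounded cohomology, and Bader, Furman and Sauer \cite{BFS13} adapted it to measure equivalence.

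For a lattice $\Gamma\leq\psl(2,\bbC)$ the method also applies to the target $\psl(n,\bbC)$, $n\geq2$. The volume is then replaced by a function $B_n$ of four complete flags, which goes back to Goncharov \cite{Gon93}. Bucher, Burger and Iozzi \cite{BBI18} used it to define the \emph{Borel invariant} of a representation, and characterized the irreducible representation $\pi_n:\psl(2,\bbC)\to\psl(n,\bbC)$ by the maximality of this invariant. Savini extended both the invariant and the characterization to measurable cocycles.

\begin{teor}[{\cite[Theorem 1.1]{Sav}}]\label{teor:main}
Let $M=\Gamma\backslash\hyp$, where $\Gamma\leq\psl(2,\bbC)$ is a torsion-free lattice, and let $\Gamma$ act on a standard Borel probability space $(X,\mu_X)$ preserving the measure. Every measurable cocycle $\sigma:\Gamma\times X\to\psl(n,\bbC)$ satisfies
\[
|\beta_n(\sigma)|\leq\binom{n+1}{3}\vol(M).
\]
Equality holds exactly when $\sigma$ is cohomologous to $\pi_n|_\Gamma$ or to its complex conjugate.
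\end{teor}

Our aim is a simpler proof of this theorem. The overall strategy remains that of Gromov and Thurston. In \cite{Sav} it is carried out by means of three groups of earlier results, and we replace each group by a direct argument.

The first group concerns flags. It consists of the sharp bound for $B_n$ on all quadruples, degenerate ones included, and of the classification of the quadruples which attain it \cite[Theorems 14 and 19, Corollary 20]{BBI18}. Both are proved there by induction on $n$. We observe that a non-zero term of $B_n$ is determined by three dimensions, which form a non-decreasing sequence in $\{0,\ldots,n-2\}$. There are $\binom{n+1}{3}$ such sequences. This gives the bound, and the same count shows that equality forces general position.

The second group leads to an integral formula for $\beta_n(\sigma)$. It includes the boundary resolution of bounded cohomology and its functoriality, Bloch's computation of $\textup{H}^3_{cb}(\psl(2,\bbC);\bbR)$, the comparison of two transfer maps through the de Rham and van Est isomorphisms, and a result of \cite{BBI13} which turns an almost everywhere identity into a pointwise one. Only the following case of the formula \cite[Proposition 1.2]{Sav} is needed, and we obtain it by smearing a single regular tetrahedron. The notation is explained in Section~\ref{sec:prelim}.

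\begin{prop}\label{prop:formula}
In the setting of Theorem \ref{teor:main}, let $\phi$ be a boundary map for $\sigma$ and let $(\xi_0,\ldots,\xi_3)$ be a regular ideal tetrahedron of volume $\nu_3>0$. Then
\[
\frac{\beta_n(\sigma)}{\vol(M)}\,\nu_3=\int_{\Gamma\backslash\psl(2,\bbC)}\int_X B_n\bigl(\phi(g\xi_0,x),\ldots,\phi(g\xi_3,x)\bigr)\,d\mu_X(x)\,d\mu(g).
\]
\end{prop}

The third group is the rigidity of measurable maps which send almost every regular tetrahedron to a maximal quadruple \cite[Proposition 29]{BBI18}; for $n=2$ see \cite[Section 6.4]{Thu} and \cite{Dun99}. We use the fact that the function $(g,x)\mapsto\phi(g\xi,x)$ depends continuously on $\xi$ in measure. Thanks to this, the easy argument of Gromov and Thurston for \emph{continuous} boundary maps applies as it stands. No reflection group or ergodicity is involved, and the trivializing map is measurable by construction.

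Apart from textbook material and the facts needed to define $\beta_n(\sigma)$, we quote two classical results: regular ideal tetrahedra maximize the volume, and amenable actions admit equivariant maps to spaces of probability measures. When $X$ is a point, the argument also reproves the rigidity theorem of \cite{BBI18}.

\subsection*{Plan of the paper}
Section \ref{sec:prelim} contains the definitions and the quoted results. Section \ref{sec:flags} is linear algebra and describes the maxima of $B_n$. Proposition \ref{prop:formula} is proved in Section \ref{sec:formula}, and Theorem \ref{teor:main} in Section \ref{sec:rigidity}.

\section{Preliminary definitions}\label{sec:prelim}

We write $G=\psl(2,\bbC)$, $H=\psl(n,\bbC)$ and $d_n=\binom{n+1}{3}$. The invariant probability measure on $\Gamma\backslash G$ is denoted by $\mu$. Let $\scrF$ be the space of complete flags $0=F^0\subset\cdots\subset F^n=\bbC^n$, and let $\prob$ be the space of probability measures on it. We identify a flag with its Dirac mass. Maps are applied to tuples entry by entry, and cohomology has real coefficients.

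\subsection{Measurable cocycles and boundary maps}

A \emph{measurable cocycle} is a measurable map $\sigma:\Gamma\times X\to H$ with $\sigma(\gamma\gamma',x)=\sigma(\gamma,\gamma'x)\sigma(\gamma',x)$ almost everywhere. It is \emph{cohomologous} to a representation $\rho$ if $\sigma(\gamma,x)=f(\gamma x)\rho(\gamma)f(x)^{-1}$ almost everywhere, for some measurable $f:X\to H$.

\begin{deft}
A \emph{boundary map} for $\sigma$ is a Borel map $\phi:\sph\times X\to\prob$ such that $\phi(\gamma\xi,\gamma x)=\sigma(\gamma,x)\phi(\xi,x)$ for all $\gamma\in\Gamma$ and almost all $(\xi,x)$.
\end{deft}

Every measurable cocycle has a boundary map in this sense, because $\Gamma$ acts amenably on $\sph\times X$ and $\scrF$ is compact and metrizable \cite[Propositions 4.3.4 and 4.3.9]{Zim84}.

\subsection{The volume cocycle}

A \emph{cocycle on a set} $Z$ is a function $\psi:Z^4\to\bbR$ whose homogeneous coboundary $\delta\psi$ vanishes everywhere. For two maps $u,v:Y\to Z$, the usual prism formula reads
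\begin{equation}\label{eq:prism}
v^*\psi-u^*\psi=\delta\theta,\qquad
\theta(y_0,y_1,y_2)=\sum_{i=0}^2(-1)^i\psi(uy_0,\ldots,uy_i,vy_i,\ldots,vy_2).
\end{equation}

The signed volume $\vol$ of geodesic tetrahedra is a $G$-invariant alternating cocycle on $\hyp\cup\sph$. Its maximum $\nu_3$ is attained exactly at the positively oriented regular ideal tetrahedra \cite[Chapter 7]{Thu}. These form one $G$-orbit, so they all have the same cross-ratio. A tetrahedron with a vertex at $\infty$ and three vertices in $\bbC$ is regular if and only if the latter form an equilateral triangle. We fix an ordering $T=(\xi_0,\ldots,\xi_3)$ of $\{\infty,0,1,e^{i\pi/3}\}$ with $\vol(T)=\nu_3$.

\subsection{The Borel cocycle}

Let $\mathbf F=(F_0,\ldots,F_3)\in\scrF^4$. For a multi-index $J=(j_0,\ldots,j_3)$ put
\[
W(J)=F_0^{j_0}+F_1^{j_1}+F_2^{j_2}+F_3^{j_3},\qquad |J|=j_0+j_1+j_2+j_3,
\]
and let $e_0,\ldots,e_3$ be the unit multi-indices.

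\begin{deft}
An index $J\in\{0,\ldots,n-1\}^4$ is \emph{active} if the four spaces $W(J+e_i)/W(J)$ are distinct lines in a common plane. They then form an ideal tetrahedron $T_J$, well defined up to $G$. The \emph{Borel cocycle} is
\[
B_n(\mathbf F)=\sum_{J\text{ active}}\vol(T_J).
\]
\end{deft}

This is the sum used in \cite{BBI18,Sav}, where the inactive indices contribute zero. It is visibly bounded, alternating and $H$-invariant, and complex conjugation changes its sign. All we take from \cite{BBI18} is the fact on which the definition of the Borel invariant rests: $B_n$ is a Borel measurable cocycle on $\scrF$ \cite[Corollary 13]{BBI18}. Integrating against product measures, we extend $B_n$ to a cocycle on $\prob$ with the same properties.

\subsection{The Borel invariant}

Fix $o\in\hyp$. A bounded $\Gamma$-invariant cocycle $\psi$ on $\hyp$ gives a cocycle on $\Gamma$, by restriction to the orbit $\Gamma o$. It also gives a singular cocycle on $M$, by evaluation on the vertices of lifted simplices. The two classes correspond under the canonical isomorphism $\Hb(\Gamma)\cong\Hb(M)$, and we denote both by $[\psi]$.

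Let $N\subset M$ be the complement of disjoint open horospherical neighbourhoods of the cusps, with $N=M$ if $M$ is closed. The cusp groups are amenable, so $\Hb(M,M\setminus N)\to\Hb(M)$ is an isomorphism (see \cite[Section 3]{BBI13}). Hence a class $\alpha\in\Hb(\Gamma)$ is represented by a bounded singular cocycle which vanishes on the simplices contained in $M\setminus N$. Its value on the fundamental class in $\textup{H}_3(M,M\setminus N)\cong\textup{H}_3(N,\partial N)$ depends only on $\alpha$, and is denoted by $\langle\alpha,[M]\rangle$.

Let $m\in\prob$ be the measure invariant under the unitary group. The \emph{bounded Borel class} of $H$ is represented by the continuous cocycle $B_n(h_0m,\ldots,h_3m)$. Its pullback along $\sigma$ is, by definition, the class $\alpha_\sigma\in\Hb(\Gamma)$ of
\begin{equation}\label{eq:pullback}
(\gamma_0,\ldots,\gamma_3)\longmapsto\int_XB_n\bigl(\sigma(\gamma_0^{-1},x)^{-1}m,\ldots,\sigma(\gamma_3^{-1},x)^{-1}m\bigr)\,d\mu_X(x).
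\end{equation}

\begin{deft}[\cite{Sav}]
The \emph{Borel invariant} of $\sigma$ is $\beta_n(\sigma)=\langle\alpha_\sigma,[M]\rangle$.
\end{deft}

\section{Maximal configurations of flags}\label{sec:flags}

We call $\mathbf F\in\scrF^4$ \emph{generic} if each of the $d_n$ indices with $|J|=n-2$ is active, and \emph{maximal} if $B_n(\mathbf F)=d_n\nu_3$.

\begin{lem}\label{lem:count}
A quadruple of flags has at most $d_n$ active indices. If it has exactly $d_n$, then it is generic.
\end{lem}

\begin{proof}
An active index $J$ has $\dim W(J)\leq n-2$ and satisfies the following.
\begin{itemize}
\item[(A)] $F_i^{j_i+1}\not\subset W(J+e_k)$ for $i\neq k$.
\item[(B)] If $J'\geq J$ is active and agrees with $J$ in two coordinates, then $J'=J$.
\end{itemize}
Property (A) holds because the four lines are distinct. For (B), say that the coordinates $0$ and $1$ agree and that $j_k'>j_k$. Any two of the lines span the plane, so $F_0^{j_0+1}\subset W(J+e_1+e_k)\subset W(J'+e_1)$. This contradicts (A) for $J'$.

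Call a triple $(a,b,c)$ \emph{admissible} if
\[
F_1^{b+1}\not\subset F_0^a+F_1^b,\qquad F_2^{c+1}\not\subset F_0^a+F_1^b+F_2^c,\qquad \dim(F_0^a+F_1^b+F_2^c)\leq n-2.
\]
Such a triple is determined by the three numbers
\[
\dim F_0^a\leq\dim(F_0^a+F_1^b)\leq\dim(F_0^a+F_1^b+F_2^c).
\]
Indeed $a$ is the first number, $b$ is then the largest index giving the second, and $c$ is the largest index giving the third. The numbers lie in $\{0,\ldots,n-2\}$, so at most $d_n$ triples are admissible. The map $J\mapsto(j_0,j_1,j_2)$ sends active indices to admissible triples by (A), and it is injective on them by (B). This proves the bound.

Suppose that $d_n$ indices are active. Then the set $P$ of their images consists of all admissible triples, and in particular contains $(0,0,0)$. Let $(a,b,c)\in P$ with $a+b+c<n-2$. By (A) with $k=0$, the triple $(a+1,b,c)$ is admissible, so it lies in $P$. The same reasoning with $F_0,F_1,F_2$ permuted puts $(a,b+1,c)$ and $(a,b,c+1)$ in $P$. Thus $P$ is the set of the $d_n$ triples with $a+b+c\leq n-2$.

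The last coordinate $j_3$ of an active index is a function $P\to\{0,\ldots,n-2\}$, which by (B) decreases strictly in each variable. Every point of $P$ lies on a path of $n-2$ increasing unit steps starting at $(0,0,0)$. Along such a path $j_3$ must take the values $n-2,\ldots,0$. Hence $j_3=n-2-a-b-c$.
\end{proof}

The cross-ratios of the tetrahedra $T_J$ are the shape coordinates of Garoufalidis, Goerner and Zickert \cite{GGZ15}, who showed that they determine a generic quadruple. Here is a direct proof. The normalization is the one of \cite[Lemma 23]{BBI18}.

\begin{lem}\label{lem:shapes}
Let $\mathbf F$ and $\mathbf E$ be generic. There is a unique $h\in H$ with $h(F_0,F_1,F_2^1)=(E_0,E_1,E_2^1)$. If each $T_J$ has the same cross-ratio for $\mathbf F$ as for $\mathbf E$, then $h\mathbf F=\mathbf E$.
\end{lem}

\begin{proof}
For a generic quadruple, (A) holds whenever $|J|\leq n-2$, since $J$ can be made active by increasing a coordinate other than $j_i$. In particular, for $a+b\leq n-1$ the space $F_0^a+F_1^b$ contains neither $F_0^{a+1}$ nor $F_2^1$. So $F_0$ and $F_1$ are transverse, and the lines $F_0^a\cap F_1^{n+1-a}$, $1\leq a\leq n$, form a projective frame together with $F_2^1$. This frame and the triple $(F_0,F_1,F_2^1)$ determine each other. The first claim follows because $H$ acts simply transitively on frames.

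For the second claim we may assume $h=1$. By (A), we have $W(J)=W(J+e_0)\cap W(J+e_1)$ whenever $|J|\leq n-2$. Iterating this gives
\begin{equation}\label{eq:intersection}
F_3^{s+1}=\bigcap_{a+b=n-2-s}W(a,b,0,s+1)\qquad(0\leq s\leq n-2).
\end{equation}
Suppose that $F_3^s=E_3^s$, and let $J=(a,b,0,s)$ with $|J|=n-2$. The plane $\bbC^n/W(J)$ and the first three vertices of $T_J$ depend only on $F_0,F_1,F_2^1,F_3^s$, so they are the same for $\mathbf F$ and $\mathbf E$. As the cross-ratios agree, so do the fourth vertices $W(a,b,0,s+1)/W(J)$. Now \eqref{eq:intersection} gives $F_3^{s+1}=E_3^{s+1}$. Starting from $s=0$ we obtain $F_3=E_3$. In particular $F_3^1=E_3^1$, and exchanging the last two flags gives $F_2=E_2$.
\end{proof}

We realize $\pi_n$ on the dual of the space of binary forms of degree $n-1$. For $\eta\in\sph$, let $\ell_\eta$ be a linear form on $\bbC^2$ with kernel $\eta$. The \emph{Veronese embedding} $\calV_n:\sph\to\scrF$ sends $\eta$ to the flag whose $j$-th space is the annihilator of the multiples of $\ell_\eta^{\,j}$. It is continuous and $\pi_n$-equivariant. We can now recover the extremal properties of $B_n$ found in \cite{BBI18}.

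\begin{prop}\label{prop:flags}
\leavevmode
\begin{enumerate}
\item We have $|B_n|\leq d_n\nu_3$.
\item Only the identity of $H$ fixes the Veronese flags of three distinct points.
\item For any $g\in G$, the maximal quadruples are exactly those in the $H$-orbit of $\calV_n(gT)$.
\end{enumerate}
Consequently, any three entries of a maximal quadruple determine the remaining one.
\end{prop}

\begin{proof}
Let $\mathbf F=\calV_n(\eta_0,\ldots,\eta_3)$ with distinct $\eta_i$, and let $|J|=n-2$. Then $W(J)$ is the annihilator of the plane $q\cdot(\bbC^2)^*$, where $q=\prod_i\ell_{\eta_i}^{\,j_i}$, and $W(J+e_i)$ is the annihilator of $q\,\ell_{\eta_i}$. This identifies $\bbC^n/W(J)$ with $\bbC^2$, and $W(J+e_i)/W(J)$ with $\eta_i$. So $\mathbf F$ is generic and every $T_J$ equals $(\eta_0,\ldots,\eta_3)$. The uniqueness in Lemma \ref{lem:shapes} now gives (2).

Lemma \ref{lem:count} gives (1). It also shows that a quadruple is maximal if and only if it is generic and every $T_J$ has the cross-ratio of $T$. We have just seen that $\calV_n(gT)$ has this property, so (3) follows from Lemma \ref{lem:shapes}. The last assertion follows from (2) and (3).
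\end{proof}

\section{The integral formula for the Borel invariant}\label{sec:formula}

We begin with compact tetrahedra. The next lemma is Thurston's smearing \cite[Chapter 6]{Thu}, discretized by a net in the manner of \cite{BP92,LS09}. Let $\calA^k$ be the space of bounded, Borel, alternating and $\Gamma$-invariant functions on $(\hyp)^{k+1}$.

\begin{lem}\label{lem:smear}
For every cocycle $\psi\in\calA^3$ and every regular tetrahedron $\tau\in(\hyp)^4$,
\[
\int_{\Gamma\backslash G}\psi(g\tau)\,d\mu(g)=\frac{\langle[\psi],[M]\rangle}{\vol(M)}\vol(\tau).
\]
\end{lem}

\begin{proof}
The left-hand side defines a linear functional $I$ on $\calA^3$. Each face of $\tau$ is equilateral, so some half-turn in $G$ fixes one of its vertices and exchanges the other two. Since $\mu$ is right invariant, it follows that $I(\delta\theta)=0$ for all $\theta\in\calA^2$.

Partition $M$ into a locally finite family of Borel sets, each contained in an embedded ball of diameter at most $1$. Collapse each set to one of its points and lift to $\hyp$. This gives a $\Gamma$-equivariant Borel map $r:\hyp\to\hyp$ which has locally finite image and moves points by at most $1$. For a tuple $\mathbf p$ in $\hyp$, let $[\mathbf p]$ be the projection to $M$ of the straight simplex with vertices $\mathbf p$. Define the chain
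\[
z=\sum_s a_s\,s,\qquad a_s=\frac1{24}\sum_{\varepsilon\in S_4}\sign(\varepsilon)\,\mu\{\Gamma g:[r(g\tau^\varepsilon)]=s\},
\]
where $\tau^\varepsilon$ is $\tau$ reordered by $\varepsilon$. We have $\sum|a_s|\leq1$. The chain is locally finite, because its lifted simplices have bounded diameter and have their vertices in $r(\hyp)$.

For a bounded singular cochain $u$ on $M$, let $u^r\in\calA^\bullet$ be the alternation of $\mathbf p\mapsto u([r(\mathbf p)])$. Then $u\mapsto u^r$ commutes with $\delta$, and $u(z)=I(u^r)$ in degree three. Thus coboundaries of bounded cochains vanish on $z$. In particular $z$ is a cycle, and so it represents $t$ times the locally finite fundamental class of $M$, for some $t\in\bbR$. Moreover $\psi^r-\psi\in\delta\calA^2$, by \eqref{eq:prism} and alternation. Therefore
\[
I(\psi)=I(\psi^r)=\psi(z)=t\,\langle[\psi],[M]\rangle.
\]
For the last equality we replaced $\psi$ by a representative of its bounded class which vanishes in $M\setminus N$.

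To find $t$, take $\psi=\vol$, which gives $\vol(\tau)=I(\vol)=\vol(z)$. The cycle $z$ covers almost every point of $M$ with algebraic multiplicity $t$. Since $\sum|a_s\vol(s)|\leq\nu_3$, this multiplicity can be integrated term by term, and $\vol(z)=t\vol(M)$.
\end{proof}

To reach ideal tetrahedra we use the Poisson transform, a standard device which also appears in \cite{BFS13}. Let $\lambda_p$ be the visual probability measure on $\sph$ seen from $p\in\hyp$. It satisfies $g\lambda_p=\lambda_{gp}$, it is continuous in $p$ for the total variation norm, and it tends weakly to the Dirac mass at $\xi$ as $p\to\xi\in\sph$. For $\tau=(p_0,\ldots,p_3)$ put $\lambda_\tau=\lambda_{p_0}\otimes\cdots\otimes\lambda_{p_3}$.

\begin{proof}[Proof of Proposition \ref{prop:formula}]
We regard $\mu$ as the Haar measure on a Borel fundamental domain $D$ for $\Gamma$ in $G$. For $\boldsymbol\eta\in\sph^4$ and $\tau\in(\hyp)^4$ define
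\[
\kappa(\boldsymbol\eta)=\int_XB_n(\phi(\boldsymbol\eta,x))\,d\mu_X(x),\qquad
\bar\kappa(\boldsymbol\eta)=\int_D\kappa(g\boldsymbol\eta)\,d\mu(g),\qquad
\psi(\tau)=\int\kappa\,d\lambda_\tau.
\]
These are bounded alternating Borel cocycles, defined everywhere. By Fubini's theorem there is a conull set $\Omega\subset\sph$ such that $\kappa(\gamma\boldsymbol\eta)=\kappa(\boldsymbol\eta)$ for all $\gamma\in\Gamma$ and $\boldsymbol\eta\in\Omega^4$. Hence $\psi\in\calA^3$. For \emph{every} $\boldsymbol\eta$ we have $g\boldsymbol\eta\in\Omega^4$ for almost all $g$. So $\bar\kappa$ does not depend on $D$, and it is therefore $G$-invariant everywhere. We have to compute $\bar\kappa(T)$.

First, $[\psi]=\alpha_\sigma$. Indeed, the two maps $\Gamma\times X\to\prob$ given by
\[
u(\gamma,x)=\sigma(\gamma^{-1},x)^{-1}m,\qquad v(\gamma,x)=\int\phi(\xi,x)\,d\lambda_{\gamma o}(\xi)
\]
are both $\sigma$-equivariant. Apply \eqref{eq:prism} to $B_n$ and to $u(\cdot,x),v(\cdot,x)$, and integrate over $X$. We find that the restriction of $\psi$ to $\Gamma o$ differs from \eqref{eq:pullback} by the coboundary of a bounded invariant cochain. By Fubini's theorem and Lemma \ref{lem:smear}, every regular $\tau\in(\hyp)^4$ thus satisfies
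\begin{equation}\label{eq:finite}
\int\bar\kappa\,d\lambda_\tau=\int_D\psi(g\tau)\,d\mu(g)=\frac{\beta_n(\sigma)}{\vol(M)}\vol(\tau).
\end{equation}

Next, $\bar\kappa$ is continuous at $T$. The cocycle identity gives $\bar\kappa=\delta\theta$, where $\theta(\eta_0,\eta_1,\eta_2)=\int\bar\kappa(\xi,\eta_0,\eta_1,\eta_2)\,d\lambda_o(\xi)$. By invariance,
\[
\theta(g\infty,g0,g1)=\int\bar\kappa(\xi,\infty,0,1)\,d\lambda_{g^{-1}o}(\xi),
\]
which is continuous in $g$. So $\theta$ is continuous on triples of distinct points, and $\bar\kappa$ is continuous on quadruples of distinct points.

Finally, let the vertices of $\tau$ move at unit speed from the centre of $T$ towards $\xi_0,\ldots,\xi_3$. Then $\tau$ is regular, $\vol(\tau)\to\nu_3$, and the left-hand side of \eqref{eq:finite} tends to $\bar\kappa(T)$.
\end{proof}

\section{Rigidity of the Borel invariant}\label{sec:rigidity}

The last ingredient is a version of \cite[Proposition 29]{BBI18} with a parameter $x$.

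\begin{lem}\label{lem:maps}
Let $\phi:\sph\times X\to\scrF$ be a Borel map such that $\phi(gT,x)$ is maximal for almost all $(g,x)\in G\times X$. Then there is a Borel map $f:X\to H$ with $\phi(\xi,x)=f(x)\calV_n(\xi)$ for almost all $(\xi,x)$.
\end{lem}

\begin{proof}
By Proposition \ref{prop:flags}, the continuous map $h\mapsto h\calV_n(T)$ is a bijection from $H$ onto the set of maximal quadruples, so its inverse is Borel. Since $\calV_n(gT)=\pi_n(g)\calV_n(T)$, we obtain a Borel map $\Psi:G\times X\to H$ with $\phi(gT,x)=\Psi(g,x)\calV_n(gT)$ almost everywhere. The set
\[
S=\{\eta\in\sph:\ \phi(g\eta,x)=\Psi(g,x)\calV_n(g\eta)\text{ for almost all }(g,x)\}
\]
contains the vertices of $T$. We show that $S=\sph$.

\emph{If $S$ contains three vertices of a regular ideal tetrahedron, it contains the fourth.} After reordering, the tetrahedron is $aT$ with $a\in G$. For almost all $(g,x)$ the quadruple $\phi(gaT,x)$ is maximal, so it equals $h\calV_n(gaT)$ for some $h\in H$. The elements $h$ and $\Psi(g,x)$ agree on three Veronese flags, and hence they are equal.

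\emph{The set $S$ is dense.} We have $\infty\in S$. So if $S$ contains two points of $\bbC$ at distance $l>0$, it contains all the vertices of a tiling of $\bbC$ by equilateral triangles of side $l$. The centre of such a triangle forms a regular tetrahedron with its vertices, since the inversion in the circumscribed circle exchanges the centre with $\infty$. Thus $S$ contains two points at distance $l/\sqrt3$. Starting from $0$ and $1$, we find in $S$ the vertices of arbitrarily fine tilings.

\emph{The set $S$ is closed.} Let $\eta_k\in S$ tend to $\eta$, and write $\eta_k=a_k\eta$ with $a_k\to1$ in $G$. Embed the compact manifold $\scrF$ in a Euclidean space. Right translation by $G$ is continuous on $\textup{L}^1_{\textup{loc}}(G\times X)$, so along a subsequence $\phi(ga_k\eta,x)\to\phi(g\eta,x)$ for almost all $(g,x)$. On the other hand, $\Psi(g,x)\calV_n(g\eta_k)\to\Psi(g,x)\calV_n(g\eta)$ everywhere. Hence $\eta\in S$.

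Now Fubini's theorem provides one $g_0\in G$ such that $\phi(g_0\eta,x)=\Psi(g_0,x)\calV_n(g_0\eta)$ for almost all $(\eta,x)$. Take $f(x)=\Psi(g_0,x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teor:main}]
Choose a boundary map $\phi$ for $\sigma$. The inequality follows from Propositions \ref{prop:formula} and \ref{prop:flags}(1). The complex conjugate of $\phi$ is a boundary map for $\overline\sigma$, so Proposition \ref{prop:formula} also gives $\beta_n(\overline\sigma)=-\beta_n(\sigma)$. It remains to show that $\beta_n(\sigma)=d_n\vol(M)$ if and only if $\sigma$ is cohomologous to $\pi_n|_\Gamma$.

If $\sigma(\gamma,x)=f(\gamma x)\pi_n(\gamma)f(x)^{-1}$, we may take $\phi(\xi,x)=f(x)\calV_n(\xi)$. The integrand in Proposition \ref{prop:formula} is then the constant $d_n\nu_3$, by Proposition \ref{prop:flags}(3). Hence $\beta_n(\sigma)=d_n\vol(M)$.

Conversely, assume that $\beta_n(\sigma)=d_n\vol(M)$. Since $B_n\leq d_n\nu_3$, Proposition \ref{prop:formula} shows that for almost all $(g,x)\in G\times X$ the measure $\phi(g\xi_0,x)\otimes\cdots\otimes\phi(g\xi_3,x)$ is concentrated on maximal quadruples. The first three flags of such a quadruple determine the last one, so $\phi(g\xi_3,x)$ is a Dirac mass by Fubini's theorem. After a change on a null set, $\phi$ therefore takes values in $\scrF$, and Lemma \ref{lem:maps} gives $\phi(\xi,x)=f(x)\calV_n(\xi)$. The equivariance of $\phi$ becomes
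\[
f(\gamma x)\pi_n(\gamma)\calV_n(\xi)=\sigma(\gamma,x)f(x)\calV_n(\xi)
\]
for all $\gamma$ and almost all $(\xi,x)$. By Proposition \ref{prop:flags}(2), we conclude that $\sigma(\gamma,x)=f(\gamma x)\pi_n(\gamma)f(x)^{-1}$ for almost all $x$.
\end{proof}

\begin{thebibliography}{GGZ15}

\bibitem[BBI13]{BBI13}
M.~Bucher, M.~Burger, and A.~Iozzi, \emph{A dual interpretation of the Gromov--Thurston proof of Mostow rigidity and volume rigidity for representations of hyperbolic lattices}, Trends in harmonic analysis, Springer INdAM Ser., Springer, Milan, 2013, pp.~47--76.

\bibitem[BBI18]{BBI18}
M.~Bucher, M.~Burger, and A.~Iozzi, \emph{The bounded Borel class and complex representations of $3$-manifold groups}, Duke Math. J. \textbf{167} (2018), no.~17, 3129--3169; arXiv:1412.3428.

\bibitem[BFS13]{BFS13}
U.~Bader, A.~Furman, and R.~Sauer, \emph{Integrable measure equivalence and rigidity of hyperbolic lattices}, Invent. Math. \textbf{194} (2013), 313--379.

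\bibitem[BP92]{BP92}
R.~Benedetti and C.~Petronio, \emph{Lectures on hyperbolic geometry}, Universitext, Springer, Berlin, 1992.

\bibitem[Dun99]{Dun99}
N.~M. Dunfield, \emph{Cyclic surgery, degrees of maps of character curves, and volume rigidity for hyperbolic manifolds}, Invent. Math. \textbf{136} (1999), 623--657.

\bibitem[GGZ15]{GGZ15}
S.~Garoufalidis, M.~Goerner, and C.~K. Zickert, \emph{Gluing equations for $\mathrm{PGL}(n,\mathbb{C})$-representations of $3$-manifolds}, Algebr. Geom. Topol. \textbf{15} (2015), 565--622; arXiv:1207.6711.

\bibitem[Gon93]{Gon93}
A.~B. Goncharov, \emph{Explicit construction of characteristic classes}, I.~M. Gelfand Seminar, Adv. Soviet Math., vol.~16, Amer. Math. Soc., 1993, pp.~169--210.

\bibitem[LS09]{LS09}
C.~L\"oh and R.~Sauer, \emph{Degree theorems and Lipschitz simplicial volume for non-positively curved manifolds of finite volume}, J. Topol. \textbf{2} (2009), 193--225; arXiv:0710.1635.

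\bibitem[Mos68]{Mos68}
G.~D. Mostow, \emph{Quasi-conformal mappings in $n$-space and the rigidity of hyperbolic space forms}, Inst. Hautes \'Etudes Sci. Publ. Math. \textbf{34} (1968), 53--104.

\bibitem[Sav]{Sav}
A.~Savini, \emph{Borel invariant for measurable cocycles of $3$-manifold groups}, arXiv:1907.02525.

\bibitem[Thu]{Thu}
W.~P. Thurston, \emph{The geometry and topology of three-manifolds}, lecture notes, Princeton University, 1979.

\bibitem[Zim84]{Zim84}
R.~J. Zimmer, \emph{Ergodic theory and semisimple groups}, Monographs in Mathematics, vol.~81, Birkh\"auser, Basel, 1984.

\end{thebibliography}

\end{document}
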